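\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}

\begin{center}
{\Large Exact IR-Improved DGLAP-CS Theory for Precision\\[1mm]
QED$\otimes$QCD Showers at the LHC}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a form of IR-improved DGLAP-CS theory that is exactly equivalent to standard $\MSb$ evolution. Its kernels are integrable and carry the YFS factor, with an exponent that depends on both ends of each evolution step. They yield a backward initial-state shower that has no cutoff on $z$, ends after finitely many steps, and reproduces the unmodified parton densities at every scale, for QED$\otimes$QCD kernels of any fixed order. The event weights are $+1$ at leading order and $\pm1$ beyond it. Individual emissions can be generated afterwards down to any resolution. Earlier IR-improved kernels change the evolution already at leading order, and earlier backward showers reproduce the densities only up to cutoff-dependent terms. We also show that no integrable kernel of a single scale can be made exact by a finite-order change of scheme. All results are analytic.
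\end{abstract}

\section{Introduction}

A $1\%$ prediction for an LHC process such as single $W$ or $Z$ production requires that the hard cross section, the parton densities and the initial-state shower describe the same QED and QCD radiation. The soft pole $1/(1-z)$ of the DGLAP-CS kernels~\cite{dglap} makes this difficult. The evolution equations treat the pole as a distribution, whereas a Monte Carlo (MC) shower needs a finite branching rate.

Ward~\cite{ward} and Ward, Joseph, Majhi and Yost~\cite{wjmy} proposed to remove the pole by Yennie--Frautschi--Suura (YFS) exponentiation~\cite{yfs}. Their IR-improved quark kernel contains a factor $(1-z)^{\gamma_q}$ with $\gamma_q=4C_F/\beta_0$, which makes it integrable. The price is a new scheme, with new parton densities and new hard cross sections.

Here we obtain integrable kernels without that price. We construct a backward shower with the following properties.
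\begin{itemize}
\item It has no cutoff at $z\to1$ or $z\to0$, and it reaches the input scale in finitely many steps.
\item It reproduces the $\MSb$ evolution exactly, with full QED$\otimes$QCD flavor mixing, at any fixed order in the kernels. The densities need no refit and the hard cross sections need no correction.
\item At leading order (LO), with non-negative input densities, all weights are $+1$. In general they are $\pm1$, and the average negative fraction obeys an explicit bound.
\item The emissions resolved by any given criterion are generated with their exact distribution, including the longitudinal recoil from all unresolved ones.
\end{itemize}
Section 2 derives the resummation formula and relates it to other approaches. Section 3 gives the kernels, the backward shower and the exclusive events. Section 4 contains our conclusions.

For comparison, the present state of the art is as follows. The kernels of Refs.~\cite{ward,wjmy} were implemented in HERWIRI~\cite{herwiri}, which keeps the cutoffs and the hard processes of HERWIG6.5. Recent YFS work has improved the collinear limit of photon radiation~\cite{jww,price}. MC solutions of the QCD evolution equations use a small IR regulator~\cite{mmc,cmc}. For backward evolution~\cite{backward}, Frixione and Webber~\cite{fw} found that a shower with a cutoff cannot faithfully reproduce the cutoff-independent densities that guide it. They proposed cutoff-dependent densities and cross sections, which would need dedicated fits. The PDF2ISR method~\cite{pdf2isr} instead makes the cutoff very small, $1-z>10^{-5}$, and includes the next-to-leading order (NLO) kernels through fluctuating weights. To our knowledge, no earlier backward shower is both finite and exact.

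\section{QED$\otimes$QCD Resummation of the Evolution}

Let $t=\ln(\mu^2/\Lambda^2)$ lie in a finite range $[t_0,T]$. The indices $i,j$ run over the quarks, the charged leptons, their antiparticles, the gluon and the photon. The densities obey $\partial_tF_i=\sum_jP_{ij}\otimes F_j$, with the couplings included in $P_{ij}$. We assume only that
\begin{equation}
\begin{split}
&P_{ij}(z,t)=\delta_{ij}\left[\frac{A_i(t)}{(1-z)_+}+B_i(t)\,\delta(1-z)\right]+C_{ij}(z,t),\\
&\sum_i\int_0^1dz\,zP_{ij}(z,t)=0,
\end{split}
\label{hyp}
\end{equation}
where $A_i\ge0$ and where $A_i$, $B_i$ and $\int_0^1dz\,z|C_{ij}|$ are bounded in $t$. This is the form of the fixed-order $\MSb$ kernels at perturbative couplings. Their $C_{ij}$ grow at most like a power of $\ln(1-z)$ as $z\to1$, and like $1/z$ times a power of $\ln z$ as $z\to0$~\cite{kernels}. The kernels may jump at flavor thresholds, but we take the densities to be continuous there.

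We use variables in which successive momentum losses add:
\begin{equation}
u=\ln\frac1x,\quad y=\ln\frac1z,\quad g_i(u,t)=x^2F_i(x,t),\quad p_{ij}(y,t)=z^2P_{ij}(z,t)\ \ (y>0).
\end{equation}
Thus $g_i\,du$ is the momentum distribution, and $g_i=0$ for $u<0$. The input $g_i(\cdot,t_0)$ is assumed integrable and bounded. A star denotes convolution in $u$, and identities between densities hold for almost every $u$. We write $U_{ij}(u;T,t)$ for the Green function, so that $g(T)=U(T,t)*g(t)$.

We first specify what an exact shower must reproduce. An emission has a scale $t$, a value of $y$, a uniform azimuth $\phi$ and a transition $j\to i$. Attach to it a complex factor $h_{ij}(y,\phi,t)$ with
\begin{equation}
|h_{ij}|\le1,\qquad |1-h_{ii}|\le{\rm const}\cdot y,
\label{hclass}
\end{equation}
and attach a bounded factor $\chi(u_0)$ to the starting point. In an ordinary forward shower with cutoff $y>\epsilon$, let $\Phi^\epsilon_i(t)$ be the weighted sum of $\chi\prod h$ over the histories that end in flavor $i$. Then $\Phi_i^\epsilon(t_0)=\int du\,\chi\,g_i(u,t_0)$ and
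\begin{equation}
\partial_t\Phi^\epsilon=\Gamma^\epsilon\Phi^\epsilon,\qquad
\Gamma^\epsilon_{ij}=\int_\epsilon^\infty dy\,\Big[\langle h_{ij}\rangle\,p_{ij}-\delta_{ij}\sum_kp_{kj}\Big],
\label{gf}
\end{equation}
where $\langle\cdot\rangle$ is the azimuthal average. By (\ref{hyp}) and (\ref{hclass}), the integrand is absolutely integrable on $(0,\infty)\times[t_0,T]$. Dominated convergence and Gr\"onwall's inequality then give $\Phi^\epsilon\to\Phi^0$. The \emph{cutoff-free shower} is the one whose generating functional is $\Phi^0$.

For $h=e^{-ny}$ and $\chi=e^{-nu_0}$ with $n\ge0$, the sum rule in (\ref{hyp}) gives $\Gamma^0_{ij}=\int_0^1dz\,z^{n+1}P_{ij}$. In this case (\ref{gf}) is the DGLAP-CS equation for the moments $\int du\,e^{-nu}g_i$.

Now fix $\kappa>0$ and split each kernel into a soft function and a residual,
\begin{equation}
p_{ij}=\delta_{ij}\tilde S_i+r_{ij},\qquad \tilde S_i(y,t)=A_i(t)\,\frac{e^{-\kappa y}}{y}.
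\label{split}
\end{equation}
The residuals are absolutely integrable in $y$. Let $R$ be a bound, uniform in $t$, on the row and column sums of the matrix $\int dy\,|r_{ij}|$, and put $L=T-t_0$. Define
\begin{equation}
\rho_j(t)=\sum_i\int_0^\infty dy\,r_{ij},\qquad
\gamma_i(t,s)=\int_s^tdt'A_i,\qquad b_i(t,s)=\int_s^tdt'B_i ,
\end{equation}
and
\begin{equation}
D_i(Y;t,s)=F_{YFS}(\gamma_i)\,e^{b_i}\,\gamma_i\,Y^{\gamma_i-1}e^{-\kappa Y},\qquad
F_{YFS}(\gamma)=\frac{e^{-C_E\gamma}}{\Gamma(1+\gamma)},
\label{D}
\end{equation}
where $C_E$ is Euler's constant. When $\gamma_i=0$, as for the photon, $D_i=e^{b_i}\delta(Y)$.

A history consists of $m\ge0$ residual branchings at scales $s_1<\dots<s_m$, together with $m+1$ soft segments in which the parton loses $Y_0,\dots,Y_m$. With $s_{m+1}=T$, its weight is
\begin{equation}
\begin{split}
dW={}&g_{j_0}(u_0,t_0)\,du_0\;D_{j_0}(Y_0;s_1,t_0)\,dY_0\\
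&\times\prod_{k=1}^m ds_k\;r_{j_kj_{k-1}}(y_k,s_k)\,dy_k\;D_{j_k}(Y_k;s_{k+1},s_k)\,dY_k .
\end{split}
\label{master}
\end{equation}
It ends in flavor $j_m$ at $u=u_0+\sum Y_k+\sum y_k$. The emissions inside a segment of flavor $i$ are those of a Poisson process of intensity $\tilde S_i\,dy\,dt$, conditioned on their values of $y$ summing to the segment's $Y$. Section 3.2 shows how to generate them.

\begin{theorem}
For every $\kappa>0$, the sum of (\ref{master}) over histories converges absolutely, and its generating functional is $\Phi^0$. In particular, the joint distribution of $(j,u')$ at a scale $t$ and $(i,u)$ at $T$ is
\begin{equation}
U_{ij}(u-u';T,t)\,g_j(u',t),
\label{joint}
\end{equation}
and the distribution at each single scale is $g(t)$.
\end{theorem}

\begin{proof}
Take $h=e^{-ny}$. Frullani's integral gives $\int dy\,\tilde S_i(1-e^{-ny})=A_i\ln(1+n/\kappa)$, so
\[
\Gamma^0_{ii}=-A_i\ln(1+n/\kappa)-\rho_i+\int dy\,e^{-ny}r_{ii}.
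\]
The last term vanishes as $n\to\infty$. In the same limit (\ref{hyp}) gives $\Gamma^0_{ii}=-A_i(\ln n+C_E)+B_i+o(1)$. Comparing the two expressions, we find
\begin{equation}
\rho_i=A_i(\ln\kappa+C_E)-B_i .
\label{rho}
\end{equation}
Hence (\ref{D}) is a form factor times a normalized gamma density,
\begin{equation}
D_i=\Delta_i(t,s)\,\frac{\kappa^{\gamma_i}Y^{\gamma_i-1}e^{-\kappa Y}}{\Gamma(\gamma_i)},\qquad
\Delta_i(t,s)=\exp\Big(-\int_s^tdt'\rho_i\Big).
\label{gammalaw}
\end{equation}
Since $|\rho_i|\le R$, the histories with $m$ residuals have total absolute weight at most $e^{RL}(RL)^m/m!$ times $\sum_i\int du\,|g_i(u,t_0)|$. This proves convergence.

For the unconditioned Poisson process on $(s,t)$, Campbell's formula~\cite{poisson} reads
\begin{equation}
{\rm E}\prod h=\exp\Big[-\int_s^tdt'\int_0^\infty dy\,\tilde S_i\,(1-\langle h_{ii}\rangle)\Big].
\label{campbell}
\end{equation}
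For $h=e^{-ny}$ this equals $(1+n/\kappa)^{-\gamma_i}$, so the sum of the $y$'s has exactly the gamma density in (\ref{gammalaw}). Integrating a segment over $Y$ therefore removes the conditioning. The segment contributes $\Delta_i$ times (\ref{campbell}) to the generating functional.

For general $h$, inserting (\ref{split}) into (\ref{gf}) gives
\[
\Gamma^0_{ij}=-\delta_{ij}\Big[\rho_i+\int dy\,\tilde S_i(1-\langle h_{ii}\rangle)\Big]+\int dy\,\langle h_{ij}\rangle\,r_{ij}.
\]
Solve (\ref{gf}) by exponentiating the first, diagonal term and iterating the second. The exponential is the segment factor just found, and each iteration supplies one residual. The series is thus the generating functional of (\ref{master}), term by term.

For (\ref{joint}), take $\chi=e^{-(n+n')u_0}$, with $h=e^{-(n+n')y}$ below $t$ and $h=e^{-ny}$ above $t$. Insert the projector on flavor $j$ at $t$. It commutes with the diagonal factors, so it selects the histories with that flavor at $t$. The result is the product of the Laplace transforms of $U_{ij}$ at $n$ and of $g_j(t)$ at $n+n'$. This is the double Laplace transform of (\ref{joint}), which determines it uniquely. Finally, the sum rule gives $\sum_i\int du\,U_{ij}=1$, so the distribution at $t$ is $g(t)$.
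\end{proof}

The relation of (\ref{master}) to other approaches is the following.
\begin{itemize}
\item Exponentiating a soft function and expanding in residuals is the YFS method~\cite{yfs}. Its use to make the kernels integrable was proposed in Refs.~\cite{ward,wjmy}. The small-$Y$ form of (\ref{D}) is the Gribov--Lipatov solution~\cite{dglap}.
\item The closest construction is the constrained MC of Jadach and Skrzypek~\cite{cmc}. It divides the evolution into bremsstrahlung segments between flavor changes and draws each segment's total loss first. Its segment distribution is a sum of regulated multiple integrals, realized with MC weights. In (\ref{split}) part of the diagonal kernel goes into the residual, so that the segment distribution is known in closed form.
\item In YFS generators the photon energies add, while in the evolution the fractions $z$ multiply. Ref.~\cite{price} corrects this difference by a weight. It does not arise for a soft function of $y$.
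\item The Poisson process used here is the gamma process, whose properties are classical~\cite{poisson,stick}. Exact sampling of sums of infinitely many jumps is also an established subject in probability; see, e.g., Ref.~\cite{chi}.
\end{itemize}

\section{Exact IR-Improved DGLAP-CS Theory: Applications}

Separating the last residual in (\ref{master}) gives the evolution equation
\begin{equation}
\begin{split}
g_i(t)&=D_i(t,t_0)*g_i(t_0)+\sum_j\int_{t_0}^tds\;{\cal P}_{ij}(t,s)*g_j(s),\\
{\cal P}_{ij}(t,s)&=D_i(t,s)*r_{ij}(s).
\end{split}
\label{volterra}
\end{equation}
The $D_i$ and ${\cal P}_{ij}$ are the new IR-improved kernels. They are integrable at both ends of the $z$ range.

At LO they are explicit. For a fermion $f$ of charge $e_f$, let $C_f=C_F$ for a quark and $C_f=0$ for a lepton. With $C_G=3$ and $\beta_0=11-\frac23n_f$,
\begin{equation}
A_f=\frac{C_f\alpha_s+e_f^2\alpha}{\pi},\quad B_f=\frac34A_f,\quad
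A_G=\frac{C_G\alpha_s}{\pi},\quad B_G=\frac{\beta_0\alpha_s}{4\pi}.
\end{equation}
The QED and QCD exponents thus add. An emission $f\to f$ is a photon with probability $e_f^2\alpha/(\pi A_f)$.

\begin{theorem}
At LO in QED$\otimes$QCD, all residuals are non-negative if and only if $\kappa\ge5/2$. For $\kappa=5/2$ the diagonal residuals of the fermions and the gluon are
\begin{align}
r_{ff}&=A_f\,e^{-5y/2}\left[\frac{\cosh y}{2\sinh(y/2)}-\frac1y\right],\label{rff}\\
r_{GG}&=A_G\,e^{-5y/2}\left[\frac{(2\cosh y-1)^2}{2\sinh(y/2)}-\frac1y\right].\label{rgg}
\end{align}
\end{theorem}

\begin{proof}
The off-diagonal residuals are the LO kernels $p_{ij}\ge0$, and the diagonal photon residual vanishes. For $z<1$,
\[
P_{ff}=\frac{A_f}{2}\,\frac{1+z^2}{1-z},\qquad P_{GG}=A_G\,\frac{(1-z+z^2)^2}{z(1-z)}.
\]
Substituting $1+z^2=2z\cosh y$ and $1-z=2z^{1/2}\sinh(y/2)$ gives (\ref{rff}) and (\ref{rgg}). Both are non-negative because
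\[
(2\cosh y-1)^2\ge\cosh y\ge\cosh(y/2)\ge\frac{\sinh(y/2)}{y/2}.
\]
Raising $\kappa$ increases them. For general $\kappa$ one has $r_{ii}\to A_i(\kappa-5/2)$ as $y\to0$, so no smaller value works.
\end{proof}

By (\ref{rho}), $\kappa=5/2$ gives the lowest branching rate compatible with positivity, and we adopt it. Several consequences follow.

First, the kernels have the same type of endpoint factor as those of Refs.~\cite{ward,wjmy}. At LO, for $i\ne j$ and $z\to1$,
\[
{\cal P}_{ij}\simeq F_{YFS}(\gamma_i)\,e^{b_i}(1-z)^{\gamma_i}P_{ij}(1,s).
\]
With the one-loop coupling, the QCD part of the quark exponent is
\begin{equation}
\gamma_q(t,s)=\frac{4C_F}{\beta_0}\,\ln\frac{\alpha_s(s)}{\alpha_s(t)} .
\end{equation}
The constant exponent of Refs.~\cite{ward,wjmy} is multiplied here by the length of the step.

Second, integrable kernels of a single scale cannot be exact, even after a finite-order change of factorization scheme. Consider a non-singlet quark density. By (\ref{hyp}), its $N$th moment evolves from $t_0$ to $T$ by a factor $E(N)\sim{\rm const}\cdot N^{-\gamma_q(T,t_0)}$ as $N\to\infty$. A single-scale kernel with an integrable real part has $A=0$, so its factor $E'(N)$ tends to a non-zero constant. This covers both the kernels of Refs.~\cite{ward,wjmy} and kernels with a cutoff. If $F'=Z\otimes F$ relates the two evolutions, then
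\begin{equation}
\frac{Z(N,T)}{Z(N,t_0)}=\frac{E'(N)}{E(N)}\sim{\rm const}\cdot N^{\gamma_q(T,t_0)} .
\label{nogo}
\end{equation}
A finite-order $Z$ is a finite combination of $\delta(1-z)$, the distributions $[\ln^k(1-z)/(1-z)]_+$ and functions integrable at $z=1$. Its moments are a polynomial in $\ln N$ plus $o(1)$, and the polynomial is not zero because $Z$ starts from the identity. The left side of (\ref{nogo}) is then bounded by a power of $\ln N$, which is a contradiction. This argument concerns $\gamma_q=4C_F/\beta_0$ at its actual value. It does not dispute a formal expansion in which $\gamma_q$ is counted as ${\cal O}(\alpha_s)$.

Third, the difference is large at low moments too. Write
\[
I_k(\gamma)=\frac2{k+\gamma}-\frac2{k+1+\gamma}+\frac1{k+2+\gamma}.
\]
For the kernel of Ref.~\cite{wjmy}, $\int dz\,(1-z)^kP_{qq}$ is the standard value times $F_{YFS}(\gamma_q)e^{\delta_q/2}I_k(\gamma_q)/I_k(0)$, where $\delta_q=\frac{\gamma_q}{2}+\frac{\alpha_sC_F}{\pi}(\frac{\pi^2}{3}-\frac12)$. For $n_f=5$ this ratio is $0.47\,e^{0.59\alpha_s}$ at $k=1$, which measures the rate of momentum loss. It is $0.62\,e^{0.59\alpha_s}$ at $k=2$, which measures the radiated $p_T^2$ in angular ordering. This reduction goes in the direction of the softer $p_T$ spectra reported there. By Theorem 1, both ratios are exactly $1$ for (\ref{master}).

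Fourth, few steps are needed. At LO, (\ref{master}) is a forward chain in which residual branchings occur at the rate $\rho_i$. In QCD with $n_f=5$, eq.~(\ref{rho}) gives $\rho_q=1.98\,\alpha_s/2\pi$ and $\rho_G=5.13\,\alpha_s/2\pi$. Between 2 and 100~GeV, with $\Lambda=0.2$~GeV, we have $\int dt\,\alpha_s/2\pi=0.259$. The mean number of residual branchings therefore lies between $0.51$ and $1.33$. A cutoff $1-z>\epsilon$ gives instead the rates $A_i\ln(1/\epsilon)-B_i+o(1)$, and so between $7.4$ and $16.9$ branchings at $\epsilon=10^{-5}$.

Finally, the construction also covers LO QCD kernels with the coupling $\alpha_s(\max\{(1-z)\mu,q_0\})$ used in some angular-ordered showers~\cite{pdf2isr}. They obey (\ref{hyp}) with $A_i=C_i\alpha_s(q_0)/\pi$. Let $Q\ge q_0$ be the largest value of $\mu$. The residuals are non-negative for
\[
\kappa=\frac52+\frac{Q}{q_0}\ln\frac{\alpha_s(q_0)}{\alpha_s(Q)} .
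\]
Indeed, for $y\le q_0/Q$ the coupling is frozen and Theorem 2 applies. For larger $y$ the coupling is at least $\alpha_s(Q)$, which exceeds $\alpha_s(q_0)e^{-(\kappa-5/2)y}$.

\subsection{Shower/PDF Matching}

An event generator fixes $(i,u)$ at the hard scale and evolves backward. We guide the evolution by densities, as in Refs.~\cite{backward}, but apply the guidance to (\ref{volterra}).

Beyond LO the residuals can be negative. Put $r^-_{ij}=\max(-r_{ij},0)$ and $\nu_j=\sum_i\int dy\,r^-_{ij}$. Let $\bar g_i(u,t)$ be the endpoint density of $|dW|$, with $T$ replaced by $t$. Its series has non-negative terms, and separating the last residual gives
\begin{equation}
\begin{split}
\bar g_i(u,t)={}&\int dY\,D_i(Y;t,t_0)\,|g_i(u-Y,t_0)|\\
&+\sum_j\int_{t_0}^tds\int dY\,dy\;D_i(Y;t,s)\,|r_{ij}(y,s)|\,\bar g_j(u-Y-y,s).
\end{split}
\label{guide}
\end{equation}
Equivalently, $\bar g$ is the ordinary evolution of $|g(t_0)|$ with $C_{ij}$ replaced by $C_{ij}+2r^-_{ij}/z^2$. It is only a sampling aid and involves no fit.

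The backward step from $(i,u,t)$ is a draw from the right side of (\ref{guide}) divided by the left side. The first term selects a last segment $Y$ and ends the chain at $(i,u-Y,t_0)$. The second selects $(j,s,Y,y)$ and moves the chain to $(j,u-Y-y,s)$. The weight $w=\pm1$ of the finished chain is the sign of $g_{j_0}(u_0,t_0)\prod_kr_{j_kj_{k-1}}$.

The step can be sampled exactly by rejection. Let $K$ be an upper bound on $\bar g$. Propose a step from (\ref{guide}) with the densities on the right replaced by $K$. This involves a one-dimensional distribution for $s$, the gamma law (\ref{gammalaw}) for $Y$, and $|r_{ij}|$ for $(j,y)$. Accept with probability $\bar g/K$, evaluated at the proposed point. After a rejection, start again from $(i,u,t)$.

\begin{theorem}
Start the chain at any $(i,u,T)$ with $\bar g_i(u,T)>0$.
\begin{enumerate}
\item[(a)] It ends with probability one. Its distribution, multiplied by $w\,\bar g_i(u,T)$, is (\ref{master}) at the given endpoint.
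\item[(b)] A finite bound $K$ exists, and the mean total number of proposals is finite.
\item[(c)] At LO with non-negative input, $\bar g=g$ and $w=1$.
\item[(d)] At any order with non-negative input, if $(i,u)$ is distributed in proportion to $\bar g(T)$, the fraction of negative weights is at most
\begin{equation}
\tfrac12\big(1-e^{-2M}\big)\le M,\qquad M=\int_{t_0}^Tdt\,\max_j\nu_j(t).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K_0=\sup|g(t_0)|$. The term of $\bar g$ with $m$ residuals is at most $K_0e^{RL}(RL)^m/m!$. Hence $\bar g$ is finite, and we may take $K=K_0e^{2RL}$.

Each step is normalized by (\ref{guide}). In the product of the step probabilities the intermediate values of $\bar g$ cancel. What remains is $|dW|$ at the given endpoint, divided by $\bar g_i(u,T)$. By the definition of $\bar g$, these probabilities sum to one over the finite histories. Multiplication by $w$ restores the sign. This proves (a).

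The proposal measure has mass at most $KJ$, where $J=e^{RL}(1+RL)$. A step from $(j,u',s)$ therefore needs at most $KJ/\bar g_j(u',s)$ proposals on average. The probability of reaching that point in $k$ steps is $\bar g_j(u',s)/\bar g_i(u,T)$ times a product of kernels whose total mass is at most $e^{RL}(RL)^k/k!$. The two factors $\bar g_j(u',s)$ cancel. Summing over $k$ bounds the mean total by $KJe^{2RL}/\bar g_i(u,T)$, which proves (b). Part (c) follows from Theorem 2.

For (d), note that $\sum_i\int dy\,|r_{ij}|-\rho_j=2\nu_j$. The evolution equation for $\bar g$ then gives
\[
\partial_t\sum_i\int du\,\bar g_i=2\sum_j\nu_j\int du\,\bar g_j .
\]
The total of $\bar g$ grows by at most $e^{2M}$, while that of $g$ is conserved. The mean of $w$ is the ratio of the second total to the first, so it is at least $e^{-2M}$.
\end{proof}

By Theorem 2, only the higher-order kernels contribute to $\nu_j$. Hence $M\le{\rm const}\int dt\,(\alpha_s+\alpha)^2$. In pure QCD this is ${\cal O}(\alpha_s(t_0))$, uniformly in the hard scale. Part (d) is an average over the momentum distribution. At a given endpoint the mean weight is exactly $g_i/\bar g_i$, which can be smaller at extreme $x$.

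To generate events, select the hard process with $\bar F_i=\bar g_i/x^2$ and run an independent chain for each beam. Then
\begin{equation}
\begin{split}
\sigma_{\rm MC}&=\sum_{i,j}\int dx_1dx_2\,\bar F_i(x_1)\bar F_j(x_2)\,\hat\sigma_{ij}\;{\rm E}[w_1w_2]\\
&=\sum_{i,j}\int dx_1dx_2\,F_i(x_1)F_j(x_2)\,\hat\sigma_{ij},
\end{split}
\end{equation}
with the original $\MSb$ densities and hard cross sections. By Theorems 1 and 3, the parton at each lower scale is distributed according to (\ref{joint}).

This is consistent with the negative result of Ref.~\cite{fw}. The showers analyzed there keep $x$ fixed between resolved branchings. Here the unresolved radiation carries away momentum.

\subsection{Exclusive Events: $z$ and $p_T$ without a Cutoff}

It remains to generate the emissions inside a segment. Consider one of flavor $i$ on $(s,t)$, with total loss $Y$ and exponent $\gamma=\gamma_i(t,s)>0$. Repeat the following operation:
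\begin{enumerate}
\item Draw $V\in(0,1)$ with density $\gamma(1-V)^{\gamma-1}$.
\item Record an emission with $y=VY$, a uniform azimuth, and a scale $t'\in(s,t)$ drawn with density $A_i(t')/\gamma$.
\item Replace $Y$ by $(1-V)Y$.
\end{enumerate}
This is the stick-breaking construction of the gamma process~\cite{stick}. We include its short derivation for completeness.

\begin{theorem}
Choose any resolution criterion under which resolved emissions have $y\ge\epsilon>0$. Stop the operation when the remaining loss is below $\epsilon$. Share that remainder among the intervals between the recorded scales with the Dirichlet distribution whose parameters are the values of $\gamma_i$ for those intervals. After this is done in every segment, the resolved emissions and the values of $x$ before and after each of them are distributed exactly as in the cutoff-free shower. For $Y\ge\epsilon$, the number of operations is one plus a Poisson variable of mean $\gamma\ln(Y/\epsilon)$.
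\end{theorem}

\begin{proof}
In the unconditioned Poisson process, select one emission with probability $y/Y$. Mecke's formula~\cite{poisson} states that the mean of a sum over the points of the process equals the integral, against the intensity, over one point added to an independent copy of the process. The selected $(y,t')$ and the total $Y'$ of the other emissions therefore have the joint density
\[
\frac{y}{y+Y'}\;\frac{A_i(t')e^{-\kappa y}}{y}\;\frac{\kappa^\gamma Y'^{\,\gamma-1}e^{-\kappa Y'}}{\Gamma(\gamma)} .
\]
The selection factor depends on the other emissions only through $Y'$. They thus form the same process conditioned on the total $Y'$. Put $y=VY$ and $Y'=(1-V)Y$, with Jacobian $Y$. The density becomes
\[
\frac{\kappa^\gamma Y^{\gamma-1}e^{-\kappa Y}}{\Gamma(\gamma)}\;\cdot\;\gamma(1-V)^{\gamma-1}\;\cdot\;\frac{A_i(t')}{\gamma}.
\]
This justifies one operation at fixed $Y$, and induction justifies the rest.

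Once the remainder is below $\epsilon$, every unrecorded emission has $y<\epsilon$ and is unresolved. In the unconditioned process, the losses in disjoint intervals are independent gamma variables with a common $\kappa$. At fixed sum their fractions are therefore Dirichlet distributed. Theorem 1 now identifies the result with the cutoff-free shower.

Each operation lowers $\ln Y$ by $-\ln(1-V)$, an exponential variable of rate $\gamma$. The number needed to cover the distance $\ln(Y/\epsilon)$ is as stated.
\end{proof}

The labels ``soft'' and ``residual'' are dropped at this point, and the criterion is applied to all recorded emissions alike. It can be chosen after the chain has been generated. Lowering $\epsilon$ reveals more emissions in the same event without changing those already found.

We also obtain the exact no-emission probability of the backward shower. At LO with non-negative input, set $h=0$ on the resolved emissions above $t$ and $h=e^{-ny}$ on all others, with $\chi=e^{-nu_0}$. This choice obeys (\ref{hclass}). Theorems 1 and 3 give
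\begin{equation}
{\rm Prob}\big(\hbox{no resolved emission in }(t,T)\big)
=\frac{\sum_j\big[U^{\rm un}_{ij}(T,t)*g_j(t)\big](u)}{g_i(u,T)},
\label{nep}
\end{equation}
where $U^{\rm un}$ is the Green function with the resolved real emissions deleted and all virtual terms kept. The usual ratio formula, eq.~(3.7) of Ref.~\cite{fw}, results from replacing $U^{\rm un}_{ij}$ by a Sudakov factor times $\delta_{ij}\delta(u)$. The algorithm above realizes (\ref{nep}) without computing $U^{\rm un}$.

For the transverse momentum, we take the angular-ordering assignment of Ref.~\cite{pdf2isr},
\begin{equation}
{\bf p}_T={\bf p}_{T,0}-\sum_k\mu_k(1-z_k)\,(\cos\phi_k,\sin\phi_k),
\end{equation}
and let the sum run over all emissions. It converges absolutely, because $1-z\le y$ and the $y$'s have a finite sum. After $\ell$ operations on a segment, the omitted part has length at most $QY^{(\ell)}$, where $Y^{(\ell)}$ is the remaining loss. Since ${\rm E}(1-V)=\gamma/(1+\gamma)$,
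\begin{equation}
{\rm E}\,Y^{(\ell)}=Y\Big(\frac{\gamma}{1+\gamma}\Big)^{\ell}.
\end{equation}
Each event thus carries a known bound on its distance from the cutoff-free ${\bf p}_T$, and the mean of the bound falls geometrically with $\ell$.

\section{Conclusions}

IR-improvement of DGLAP-CS theory does not require a new scheme. When the YFS exponent is accumulated over each evolution step, the kernels are integrable and the $\MSb$ evolution of QED$\otimes$QCD is reproduced exactly. The resulting backward shower is finite and has no cutoff on $z$. It has unit weights at LO and weights $\pm1$ at higher orders. It removes both the change of evolution in the original IR-improved kernels and the cutoff mismatch between backward showers and their parton densities.

Exactness here refers to the collinear evolution of an incoming parton, with the given kernels, above the input scale $t_0$. Beyond LO, an emission stands for the inclusive system described by the kernel. We have not treated the discontinuities of the densities at flavor thresholds beyond NLO, the cascades of the emitted partons, or the color and recoil effects that determine the logarithmic accuracy of a complete generator~\cite{panscales}. The numbers in Section 3 are evaluations of closed formulas. The algorithm has not been implemented, and its speed in a generator remains to be measured.

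\end{document}
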